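\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\ind}{\mathbf{1}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\gb}{\beta}
\newcommand{\gd}{\delta}
\newcommand{\gep}{\varepsilon}
\newcommand{\gD}{\Delta}
\newcommand{\go}{\omega}
\newcommand{\gO}{\Omega}
\newcommand{\gl}{\lambda}
\newcommand{\tf}{\mathrm{F}}
\newcommand{\M}{\mathrm{M}}
\newcommand{\rc}{\mathtt{c}}
\newcommand{\rf}{\mathtt{f}}
\newcommand{\overh}{\overline{h}}

\begin{document}

\title[A counting proof of path delocalization]{A counting proof of path delocalization\\ for copolymers at selective interfaces}
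\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider a simple random walk of length $N$ whose $n$-th step receives the weight $\exp(-2\gl(\go_n+h))$ when it lies below the axis, the charges $\go_n$ being IID. Giacomin and Toninelli proved that, inside the delocalized region, the number of such steps has an exponential tail beyond the scale $\log N$. They also obtained estimates uniform in $N$ above the annealed critical curve. We give a short proof of their whole theorem. Concentration of measure is replaced by one observation: when the free energy vanishes, a chain cut into blocks has on average at most one block with a very large partition function. The observation needs only stationary and integrable charges. The $\log N$ estimate therefore holds without the deviation inequality assumed in the original statement, and even without independence.
\end{abstract}

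\maketitle

\section{Introduction}

\subsection{The copolymer and its free energy}
Under $\bP$, let $S$ be the simple symmetric random walk started at $0$. Its $n$-th step, or \emph{monomer}, lies in the lower half-plane when $\gD_n:=\ind_{\{S_{n-1}+S_n<0\}}$ equals $1$. Fix $\gl>0$, $h\ge0$, $N\in2\N$ and a sequence of real \emph{charges} $\go=\{\go_n\}_{n\ge1}$. The free ($a=\rf$) and constrained ($a=\rc$) copolymer measures are
\begin{equation}\label{eq:model}
\frac{d\bP^a_{N,\go}}{d\bP}(S)\,=\,\frac1{Z^a_{N,\go}}
\exp\Big(-2\gl\sum_{n=1}^N(\go_n+h)\gD_n\Big)\,\ind_{\gO^a_N}(S).
\end{equation}
Here $\gO_N^\rf$ is the set of all paths, $\gO_N^\rc=\{S_N=0\}$, and $Z^a_{N,\go}=Z^a_{N,\go}(h)$ is the normalization. The model goes back to \cite{GHLO}. It is often written with $\mathrm{sign}(S_n)=1-2\gD_n$ in place of $-2\gD_n$, which gives the same measures. The charges are random, with law $\bbP$.

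\begin{definition}
The \emph{basic assumptions} are that the $\go_n$ are IID, symmetric and of variance one, and that $\M(t):=\bbE[e^{t\go_1}]$ is finite for small $|t|$.
\end{definition}

Write $(\tau_j\go)_n=\go_{j+n}$. Forcing a zero at time $N$ gives $Z^\rc_{N+N',\go}\ge Z^\rc_{N,\go}Z^\rc_{N',\tau_N\go}$. By Fekete's lemma, the \emph{free energy} satisfies
\begin{equation}\label{eq:F}
\tf(\gl,h)\,:=\,\lim_{N\to\infty}\frac1N\bbE\log Z^\rc_{N,\go}\,=\,\sup_N\frac1N\bbE\log Z^\rc_{N,\go}.
\end{equation}
Paths that stay above the axis have weight one and their probability decays only polynomially, so $\tf\ge0$. Moreover $\tf(\gl,\cdot)$ is non-increasing and $2\gl$-Lipschitz. Thus there is $h_c(\gl)\in[0,\infty]$ such that $\tf(\gl,h)=0$ exactly when $h\ge h_c(\gl)$. These parameters form the \emph{delocalized region}. For orientation we recall the bounds
\begin{equation}\label{eq:bounds}
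\underline h(\gl):=\frac{\log\M(4\gl/3)}{4\gl/3}\,\le\,h_c(\gl)\,\le\,\frac{\log\M(2\gl)}{2\gl}=:\overh(\gl),
\end{equation}
due respectively to Bodineau and Giacomin \cite{BG} and to Bolthausen and den Hollander \cite{BdH}. As in \cite{GT}, the region $h>\overh(\gl)$ is called \emph{strongly delocalized}.

\subsection{From the free energy to the paths}
Biskup and den Hollander \cite{BisdH} showed that for $h>h_c(\gl)$ only a vanishing fraction of the monomers lies below any fixed height. The main theorem of Giacomin and Toninelli \cite[Theorem 1.4]{GT} is much more precise. To state it, set
\[
\cN_n:=\sum_{t=1}^n\gD_t,\qquad \cN:=\cN_N,\qquad \cA:=\{0\}\cup\{1\le n\le N:\gD_n=1\}.
\]
Throughout, $C$ denotes a finite constant that may change from line to line. It may depend on $\gl$, $h$ and $\bbP$, but not on $N$, $m$, $\ell$, $\ell_1$ or $\ell_2$.

\begin{theorem}\label{th:main}
Under the basic assumptions, the following holds for all $N\in2\N$ and $a\in\{\rf,\rc\}$.
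\begin{enumerate}
\item Let $h>\overh(\gl)$ and $\gb:=2\gl(h-\overh(\gl))$. For $0\le\ell\le N$,
\begin{equation}\label{eq:free}
\bbE\,\bP^\rf_{N,\go}(\max\cA\le\ell)\,\ge\,1-\frac C{\sqrt{\ell+1}}.
\end{equation}
For $0\le\ell_1,\ell_2\le N/2$, with $\min\emptyset:=N$,
\begin{multline}\label{eq:constr}
\bbE\,\bP^\rc_{N,\go}\big(\max(\cA\cap[0,N/2])\le\ell_1\ \text{ or }\ \min(\cA\cap[N/2,N])\ge N-\ell_2\big)\\
\ge\,1-\frac C{\sqrt{\ell_1\ell_2+1}}.
\end{multline}
For all $m\ge0$,
\begin{equation}\label{eq:exp}
\bbE\,\bP^a_{N,\go}(\cN\ge m)\,\le\,Ce^{-\gb m}.
\end{equation}
\item Let $h>h_c(\gl)$ and $\gd:=2\gl(h-h_c(\gl))$. For all $m\ge(110/\gd)\log N$,
\begin{equation}\label{eq:log}
\bbE\,\bP^a_{N,\go}(\cN\ge m)\,\le\,e^{-\gd m/10}.
\end{equation}
\end{enumerate}
\end{theorem}

In \cite{GT}, part (2) has unspecified constants and an extra hypothesis, namely a Gaussian deviation inequality for convex Lipschitz functions of $\go$. The proof there splits the partition function according to the value $m$ of $\cN$ and shows that the logarithm of each piece has Lipschitz constant $O(\sqrt m)$. It then applies the deviation inequality to each piece and sums over $m$.

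Later work removed the concentration hypothesis for related statements. A short convexity argument \cite[\S5.2]{CGT} bounds the mean of $\cN$ by $C\log N$, but does not give the exponential tail. Almost sure logarithmic bounds on the number of returns to the interface were proved by Mourrat \cite{Mou} for the pinning model and by Bolthausen, den Hollander and Opoku \cite{BdHO} for the copolymer. Both rest on a quenched large deviation principle for words cut from a random sequence. Building on \cite{Mou}, Alexander and Zygouras \cite{AZ} proved that the last contact of the pinning model is tight in probability.

Our proof of part (2) uses neither concentration nor large deviations, and does not split the partition function according to $\cN$. It consists of Lemma~\ref{lem:count}, which follows from linearity of expectation, and one comparison between $h$ and $h_c(\gl)$ that covers both boundary conditions.

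The lemma is a form of the \emph{rare stretch strategy}, in which the path goes below the axis only in exceptionally favorable blocks. This idea comes from \cite{Monthus,BG}, and it was used in \cite{GTs} to prove that disorder smooths the transition. The closest statement we know is Lemma 2.1 of Caravenna and den Hollander \cite{CdH}, a criterion for $\tf>0$ proved with the law of large numbers for the waiting times between favorable blocks. Our contribution is to count these blocks in a finite system, which makes independence unnecessary, and to observe that the resulting bound can replace concentration in part (2).

The comparison with a smaller value of $h$, and the use of \eqref{eq:F} at finite $N$, are taken from \cite{GT}. So is the method for part (1), which is to average the numerator over $\go$ and use exact random walk formulas. There we only shorten the argument, by deriving \eqref{eq:free} and \eqref{eq:constr} together from one decomposition. Section~\ref{sec:proof} contains the complete proof, and Section~\ref{sec:further} gives two by-products.

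\section{Proof of Theorem \ref{th:main}}\label{sec:proof}

We use three classical facts from \cite[Ch.~III]{Feller}. Let $n$ be even and $u_n:=\bP(S_n=0)$. The variable $\cN_n$ is even. For even $m\le n$, the discrete arcsine law and the Chung--Feller theorem state that
\begin{equation}\label{eq:CF}
\bP(\cN_n=m)=u_mu_{n-m},\qquad \bP(\cN_n=m,\,S_n=0)=\frac{2u_n}{n+2}.
\end{equation}
The third fact is that the first return time $T$ to $0$ satisfies $\bP(T\ge n)=n\,\bP(T=n)$ for even $n\ge2$.

Set $p^a_n:=\bP(\{\cN_n=0\}\cap\gO^a_n)$. By \eqref{eq:CF} and Stirling's formula,
\begin{equation}\label{eq:p}
p^\rf_n\asymp(n+1)^{-1/2},\qquad p^\rc_n\asymp(n+1)^{-3/2},
\end{equation}
where $\asymp$ means that the ratio stays between two positive constants. For $n\ge2$ we also have $p_n^\rf=\frac12\cdot\frac34\cdots\frac{n-1}n\ge n^{-1}$, and hence $p^\rc_n\ge n^{-2}$.

For every $\go$,
\begin{equation}\label{eq:Z}
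Z^a_{N,\go}\ge p^a_N\qquad\text{and}\qquad Z^\rf_{N,\go}\le N Z^\rc_{N,\go}.
\end{equation}
The first inequality keeps only the paths with $\cN=0$. The second goes back to \cite{BdH}. To check it, expand both partition functions according to the last zero $N-r$ strictly before $N$ and the side on which the last $r$ monomers lie. Corresponding terms differ by the factor $\bP(T\ge r)/\bP(T=r)=r\le N$.

\subsection{The counting lemma}

\begin{lemma}\label{lem:count}
If $\tf(\gl,h)=0$, then for all $N\in2\N$ and all integers $k\ge1$,
\[
\bbP\big(Z^\rc_{N,\go}\ge(kN)^4\big)\,\le\,\frac1k.
\]
\end{lemma}

\begin{proof}
Put $n=kN$ and cut $(0,n]$ into the $k$ blocks $(iN,(i+1)N]$, $0\le i<k$. Call block $i$ \emph{rich} if $Z^\rc_{N,\tau_{iN}\go}\ge n^4$, and let $G$ be the number of rich blocks. In $Z^\rc_{n,\go}$, keep only the paths that vanish at both ends of every rich block and are non-negative outside the rich blocks. By the Markov property their total weight factorizes. Each rich block contributes at least $n^4$. The rest of $(0,n]$ consists of at most $G+1$ intervals, and one of length $r$ contributes $p_r^\rc\ge n^{-2}$. Therefore
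\[
Z^\rc_{n,\go}\,\ge\,n^{4G}\,n^{-2(G+1)}\,=\,n^{2(G-1)}.
\]
Since $\bbE\log Z^\rc_{n,\go}\le0$ by \eqref{eq:F}, we get $\bbE G\le1$. But $\bbE G=k\,\bbP(Z^\rc_{N,\go}\ge n^4)$.
\end{proof}

\subsection{The delocalized region}

\begin{proof}[Proof of Theorem \ref{th:main}, part (2)]
The weight of a path at $h$ is $e^{-\gd\cN}$ times its weight at $h_c=h_c(\gl)$. So \eqref{eq:Z} gives, for both values of $a$,
\[
\bP^a_{N,\go}(\cN\ge m)\,\le\,e^{-\gd m}\,\frac{Z^a_{N,\go}(h_c)}{p_N^a}\,\le\,N^2e^{-\gd m}Z^\rc_{N,\go}(h_c).
\]
Apply Lemma \ref{lem:count} at $h_c$ with $k=\lceil e^{\gd m/5}\rceil\le 2e^{\gd m/5}$, and bound the left-hand side by $1$ on the exceptional event. Since $N\ge2$, this yields
\[
\bbE\,\bP^a_{N,\go}(\cN\ge m)\,\le\,\frac1k+N^2e^{-\gd m}(kN)^4\,\le\,17N^6e^{-\gd m/5}\,\le\,N^{11}e^{-\gd m/5}.
\]
If $m\ge(110/\gd)\log N$, then $N^{11}\le e^{\gd m/10}$, and \eqref{eq:log} follows.
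\end{proof}

\subsection{The strongly delocalized region}

\begin{proof}[Proof of Theorem \ref{th:main}, part (1)]
The $\bbP$-average of the weight of a path is $e^{-\gb\cN}$. By the first inequality in \eqref{eq:Z}, every set $B$ of paths thus satisfies
\begin{equation}\label{eq:ann}
\bbE\,\bP^a_{N,\go}(B)\,\le\,\bE\big[e^{-\gb\cN};\,B\cap\gO_N^a\big]\big/p^a_N.
\end{equation}
Since $u_mu_{n-m}=\bP(S_m=S_n=0)\le u_n$, \eqref{eq:CF} shows that $\bP(\{\cN_n=m\}\cap\gO_n^a)\le p^a_n$ for every $m$. Summing a geometric series, we obtain
\begin{equation}\label{eq:geo}
\bE\big[e^{-\gb\cN_n};\,\{\cN_n\ge m\}\cap\gO^a_n\big]\,\le\,Ce^{-\gb m}p^a_n
\end{equation}
for all even $n\ge0$ and all $m\ge0$. Together with \eqref{eq:ann}, this proves \eqref{eq:exp}.

For \eqref{eq:free} and \eqref{eq:constr}, cut the path into three consecutive pieces of even lengths $I$, $K$ and $J$, with $I+K+J=N$.
\begin{itemize}
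\item If $a=\rc$, let $I$ be the last zero in $[0,N/2]$ and $N-J$ the first zero in $[N/2,N]$.
\item If $a=\rf$, let $I$ be the last zero in $[0,N]$ and $J=0$. In this case put $\ell_1=\ell$ and $\ell_2=0$.
\end{itemize}
Apply \eqref{eq:ann} to the event $\{S_i=S_{N-j}=0\}$ if $a=\rc$, and to $\{S_i=0\}$ if $a=\rf$. The Markov property and \eqref{eq:geo} with $m=0$ give
\begin{equation}\label{eq:three}
\bbE\,\bP^a_{N,\go}(I=i,\,K=k,\,J=j)\,\le\,C\,p^\rc_i\,p^\rc_j\,p^a_k/p^a_N.
\end{equation}

The $K$ monomers of the middle piece all lie on the same side of the axis. If $\cN<N/4\le K$, this must be the upper side, so that $\cA$ avoids $(I,N-J]$. Hence, when the event in \eqref{eq:free} or \eqref{eq:constr} fails, one of the following occurs:
\[
B_1=\{\cN\ge N/4\},\quad B_2=\{K\ge N/4,\ I\ge\ell_1,\ J\ge\ell_2\},\quad B_3=\{K<N/4\}.
\]
It suffices to show that each has averaged probability at most $C\eta$, where
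\[
\eta:=\big((\ell_1+1)(\ell_2+1)\big)^{-1/2}.
\]
Note that $\eta\ge(N+1)^{-1/2}$ if $a=\rf$, and $\eta\ge1/N$ if $a=\rc$.

For $B_1$ the bound follows from \eqref{eq:exp}. On $B_2$ we have $p_K^a\le Cp^a_N$, so \eqref{eq:three} and \eqref{eq:p} give the bound $C\sum_{i\ge\ell_1}p_i^\rc\sum_{j\ge\ell_2}p^\rc_j\le C\eta$.

For $B_3$, fix $K=k<N/4$. If $a=\rf$, then $I=N-k>N/2$. If $a=\rc$, then $I$ and $J$ lie in $[N/2-k,N/2]$, so both exceed $N/4$ and the pair $(I,J)$ takes at most $k+1$ values. By \eqref{eq:three} and \eqref{eq:p},
\[
\bbE\,\bP^\rf_{N,\go}(K=k)\le\frac{C}{N\sqrt{k+1}},\qquad
\bbE\,\bP^\rc_{N,\go}(K=k)\le\frac{C}{N^{3/2}\sqrt{k+1}}.
\]
The sums over $k<N/4$ are at most $C/\sqrt N$ and $C/N$ respectively, hence at most $C\eta$ in both cases.
\end{proof}

\section{Further results and remarks}\label{sec:further}

\subsection{Dependent charges}
Formula \eqref{eq:F}, the definition of $h_c(\gl)$, Lemma~\ref{lem:count} and the proof of part (2) use only that $\go$ is stationary and $\bbE|\go_1|<\infty$. Estimate \eqref{eq:log} therefore holds for every such sequence, with the same constants. At $m=(110/\gd)\log N$ its right-hand side is $N^{-11}$, which is summable. So for $h>h_c(\gl)$ we also have
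\[
\lim_{N\to\infty}\bP^a_{N,\go}\big(\cN\ge(110/\gd)\log N\big)=0\qquad\bbP\text{-almost surely}.
\]
Heavy tails or strong correlations may make $h_c(\gl)$ infinite, and the statement is then empty.

\subsection{On the moments of $Z^\rc_{N,\go}$}
The exponent $4$ in Lemma \ref{lem:count} was chosen to keep the arithmetic simple. With a lower threshold, the same count characterizes the delocalized region, critical curve included.

\begin{proposition}\label{prop:mom}
Let $\go$ be stationary with $\bbE|\go_1|<\infty$, and let $0<\theta<2/3$. Then $\tf(\gl,h)=0$ if and only if $\sup_NN^{-1}\bbE[(Z^\rc_{N,\go})^\theta]<\infty$.
\end{proposition}

\begin{proof}
The moment bound implies $\tf(\gl,h)=0$ by Jensen's inequality. Conversely, suppose that $\tf(\gl,h)=0$, and choose $\gep>0$ such that $\gamma:=2/(3+3\gep)>\theta$. Constants may now depend on $\theta$ and $\gep$. In the proof of Lemma \ref{lem:count}, replace the threshold $n^4$ by $(p_n^\rc)^{-1-\gep}$. Since $p^\rc_r$ decreases in $r$, we get $Z^\rc_{n,\go}\ge(p^\rc_n)^{1-\gep G}$, and so $\bbE G\le1/\gep$. By \eqref{eq:p},
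\[
\bbP\big(Z^\rc_{N,\go}\ge C(kN)^{1/\gamma}\big)\,\le\,\frac1{\gep k}\qquad\text{for all integers }k\ge1.
\]
Thus $\bbP(Z^\rc_{N,\go}\ge x)\le CNx^{-\gamma}$ for all $x\ge1$. Integrating against $\theta x^{\theta-1}\,dx$ gives the moment bound.
\end{proof}

Under the basic assumptions, this recovers the lower bound of \cite{BG} in \eqref{eq:bounds}. Indeed, the paths that stay below the axis give
\[
\bbE\big[(Z^\rc_{N,\go})^\theta\big]\,\ge\,(p_N^\rc)^\theta\big(\M(2\gl\theta)e^{-2\gl\theta h}\big)^N.
\]
For $h\ge h_c(\gl)$, Proposition \ref{prop:mom} then forces $\log\M(2\gl\theta)\le2\gl\theta h$. Letting $\theta$ increase to $2/3$ gives $h\ge\underline h(\gl)$.

\end{document}
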